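# Generic irreducibility of Fermi varieties of periodic graph operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faust and Liu characterized the periodic graphs whose Bloch variety is irreducible for generic weights and potentials, and D. Li extended this to fixed weights. We treat the finer problem of irreducibility at fixed energy. For every periodic graph with connected quotient and arbitrary fixed nonzero weights, we decide whether a generic potential has irreducible Fermi varieties at all but finitely many energies. In rank at least three we classify the graphs whose generic operator has an irreducible Fermi variety at *every* energy. In dimension two we give a sufficient condition. As a consequence, every connected periodic graph of dimension at least two has the latter property once its period cell is large enough.

## 1. Introduction

### Setting

Let $\Gamma$ be a simple $\mathbb Z^d$-periodic graph. Let $G=(W,E)$ be its finite quotient multigraph, and put $n=|W|$. **We assume that $G$ is connected**; otherwise all determinants below factor over the components.

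Choose representatives of the vertex orbits. An oriented edge $e:i\to j$ then joins $i$ to $j+a_e$, and we call $a_e\in\mathbb Z^d$ its *shift*. For weights $w\in(\mathbb C^*)^E$ and a potential $V\in\mathbb C^W$, put
$$A(z)_{ij}=\sum_{e:i\to j}w_ez^{a_e},\qquad D(z,\lambda)=\det\big(A(z)+\operatorname{diag}V-\lambda I\big).$$
The zero set of $D$ is the *Bloch variety*. The zero set of $D(\cdot,\lambda)$ in $T=(\mathbb C^*)^d$ is the *Fermi variety* at energy $\lambda$.

Call $\lambda$ **exceptional** if $D(\cdot,\lambda)$ is not an irreducible element of $R=\mathbb C[z_1^{\pm1},\dots,z_d^{\pm1}]$, that is, if it is reducible, a unit or zero. At every other energy the Fermi variety is a reduced irreducible hypersurface. "Generic" means in a nonempty Zariski-open set, so generic statements also hold for almost all real parameters.

The shift $a(\gamma)$ of an oriented cycle is the sum of the shifts of its edges. Loops and pairs of parallel edges count as cycles. The **rank** $\operatorname{rk}H$ of a subgraph is the rank of the group generated by the shifts of its cycles. If $\Gamma$ is connected, then $\operatorname{rk}G=d$.

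We identify $U\subset W$ with its induced subgraph. We write $E(U)$ for the subgraph formed by the edges with at least one end in $U$, and $\partial U$ for the set of neighbours of $U$ outside $U$.

### Previous results

For $n\ge2$, Faust and Liu [FL] proved that $D(z,\lambda)$ is irreducible for generic $(V,w)$ if and only if $\operatorname{rk}G\ge1$. D. Li [Li] then determined, for each fixed $w$, whether $D(z,\lambda)$ is irreducible for generic $V$. Both results concern only the Bloch variety.

The study of embedded eigenvalues requires irreducibility of the Fermi variety [KV]. This was known for particular families:

- the lattice $\mathbb Z^d$, by Gieseker–Knörrer–Trubowitz [GKT], Bättig [Ba] and Liu [Liu];
- planar graphs with two vertex orbits and positive weights, by W. Li and Shipman [LS];
- graphs satisfying conditions on asymptotics or Newton polytopes [FLM, FLG].

Several of these results hold for every potential. Ours are generic, but they apply to general graphs.

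### New results

**Theorem A (fixed weights).** *Fix any $w\in(\mathbb C^*)^E$, and consider two conditions.*

*(a) For some $a\in\mathbb Z^d$, all principal minors of $A(z)$ lie in $\mathbb C[z^a,z^{-a}]$.*

*(b) For some nonconstant $g\in R$, all principal minors of $A(z)$ are polynomials in $g$, and one of them has degree at least $2$ in $g$.*

*If neither holds, then for generic $V$ only finitely many energies are exceptional. If one holds, then for generic $V$ all but finitely many energies are exceptional.*

*For generic $w$, the first alternative occurs if and only if $\operatorname{rk}G\ge2$. It occurs for every $w$ if $\operatorname{rk}G\ge2$ and $G$ has no loops or parallel edges.*

Mechanism (b) underlies the reducible multilayer examples of [Sh, FLS]. Theorem A shows that, apart from the one-dimensional case (a), no other mechanism survives perturbation of the potential.

To treat all energies at once, call a component of $G-k$ a **branch at $k$**. A *block* is a block (maximal nonseparable subgraph) of $G$ with its loops removed. An **obstruction** is one of the following.

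- **(O1)** A branch $U$ with $\operatorname{rk}U=0<\operatorname{rk}E(U)$.
- **(O2)** Two branches $U_1,U_2$ at one vertex with $\operatorname{rk}U_1=\operatorname{rk}U_2=\operatorname{rk}(U_1\cup U_2)=1$.
- **(O3)** A branch $U$ at $k$, joined to $k$ by at least two edges, with $\operatorname{rk}U=\operatorname{rk}E(U)=1$.
- **(O4)** A branch $U$ at $k$ with $\operatorname{rk}E(U)=0$, unless $G-k$ has exactly one component of positive rank and that rank is at least $2$.
- **(O5)** A block of rank $0$ with at least three vertices, such that deleting its edges from $G$ leaves exactly two components of positive rank.

For example, the diamond lattice has (O1).

**Theorem B (every energy).** *Let $\operatorname{rk}G\ge3$. If $G$ has no obstruction, then for generic $(V,w)$ no energy is exceptional. If $G$ has an obstruction, then for generic $(V,w)$ some energy is exceptional.*

**Theorem C (dimension two).** *Let $d=2$ and let $\Gamma$ be connected. Suppose that $G$ has no loops and no obstruction. Suppose also that, for every set $X$ of at most two vertices, $G-X$ has exactly one component of positive rank, and that this rank is $2$. Then for generic $(V,w)$ no energy is exceptional.*

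**Corollary D.** *Let $\Gamma$ be any connected $\mathbb Z^d$-periodic graph with $d\ge2$. For all large $s$, the generic $s\mathbb Z^d$-periodic operator on $\Gamma$ has no exceptional energy.*

We do not obtain a complete every-energy classification in rank two, and Theorem B fails there. The one-vertex triangular lattice has no obstruction. Yet for any weights it has an energy at which $D=f(z)f(z^{-1})$ with $f=c_0+c_1z_1+c_2z_2$.

Theorem A rests on a Bertini–Krull theorem for multi-affine families. Theorems B and C adapt the variance method of Poonen and Slavov [PS].

### Notation

For $p=(v,w)\in\mathcal P=\mathbb C^W\times(\mathbb C^*)^E$, put
$$M_p(z)=A(z)+\operatorname{diag}v,\qquad P_p=\det M_p.$$
Thus $D(\cdot,\lambda)=P_{(V-\lambda\mathbf 1,w)}$. Let $\mathcal B\subset\mathcal P$ be the constructible set on which $P_p$ is not irreducible. We write $M_U$ for a principal submatrix, and $P^H$ for the determinant attached to another graph $H$.

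Changing representatives does not affect principal minors, and it can make the shifts vanish on any forest. So on a subgraph of rank $0$ we may assume that all shifts vanish. On a subgraph of rank $1$ we may assume that they are multiples of one primitive vector.

## 2. Proof of Theorem A

We use the classical Bertini–Krull theorem in the following form ([Sc, Theorem 37], [Bo, Theorem 2.2]). Let $Q_0,Q_1\in\mathbb C[x_1,\dots,x_N]$ be coprime with nonconstant ratio. Then
$$Q_0=\alpha(F_0,F_1),\qquad Q_1=\beta(F_0,F_1),$$
where $\alpha,\beta$ are coprime binary forms of equal degree, and all but finitely many members of the pencil of polynomials $\langle F_0,F_1\rangle$ are irreducible.

**Proposition 2.1.** *Let $\mathcal R$ be obtained from $\mathbb C[x_1,\dots,x_N]$ by inverting some of the variables. Let $P\in\mathcal R[y_1,\dots,y_s]$ be irreducible and of degree at most one in each $y_i$. Let $\mathcal L\subset\mathcal R$ be the span of its coefficients, and assume $\mathbb C\subsetneq\mathcal L$. Then either $P_y$ is irreducible in $\mathcal R$ for generic $y$, or there is a nonconstant $g\in\mathcal R$ for which one of the following holds:*

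1. *$g$ is a unit and $\mathcal L\subset\mathbb C[g,g^{-1}]$;*
2. *$\mathcal L\subset\mathbb C[g]$ and $\mathcal L\not\subset\mathbb C+\mathbb Cg$.*

*Proof.* Discard the $y_i$ that do not occur. Choose a monomial unit $u$ such that $Q=uP$ is a polynomial divisible by no inverted variable. Then $Q$ is irreducible in $\mathbb C[x,y]$, and $\deg_xQ>0$. Over $\overline{\mathbb C(y)}$ it is therefore squarefree and coprime to each $\partial_{y_i}Q$.

By Bertini–Noether specialization, there are an integer $m$ and a dense open $\Omega\subset\mathbb C^s$ with the following properties. For $y\in\Omega$, the polynomial $Q_y$ has degree $\deg_xQ$ and is coprime to each $\partial_{y_i}Q_y$. Moreover, it is a product of $m$ pairwise nonproportional irreducible polynomials, none of them a unit of $\mathcal R$.

If $m=1$ we are done. Suppose $m\ge2$, and let $\Lambda(y)$ be the linear span of these $m$ factors. We show that $\Lambda$ is constant.

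Fix $y\in\Omega$ and an index $i$. Since $Q$ is affine in $y_i$, Bertini–Krull gives
$$Q_{y+t\mathbf e_i}=Q_y+t\,\partial_{y_i}Q_y=(\alpha+t\beta)(F_0,F_1).$$
This is a product of $\deg\alpha$ members of the pencil. For all but finitely many $t$, these members are irreducible and of degree $\max_j\deg F_j$. Hence $\deg\alpha=m$ and $\deg_xQ=m\max_j\deg F_j$.

Now take any $t$ with $y+t\mathbf e_i\in\Omega$. By degree, the $m$ members are nonconstant, so they are the irreducible factors. Two nonproportional members span the pencil, so $\Lambda(y+t\mathbf e_i)=\langle F_0,F_1\rangle$. Thus $\Lambda$ is constant along coordinate lines in $\Omega$.

Any two points of $\Omega$ can be joined to a generic third point by changing one coordinate at a time, with all intermediate points in $\Omega$. So $\Lambda$ is a fixed pencil, and $u\mathcal L$ consists of forms of degree $m$ in $F_0,F_1$.

Since $1\in\mathcal L$, the unit $u$ is a product of $m$ members of $\Lambda$, each of them a unit. If two are nonproportional, take them as $F_0,F_1$. Then $g=F_0/F_1$ satisfies (1). Otherwise we may take $u=F_1^m$, and then $g=F_0/F_1\in\mathcal R$ and $\mathcal L\subset\mathbb C[g]$. For $y\in\Omega$ no factor of $Q_y$ is proportional to the unit $F_1$, so $P_y$ has degree $m$ in $g$. This is (2). ∎

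The next lemma is standard; a version appears in [Li].

**Lemma 2.2.** *Let $A$ be a square matrix over a domain $\mathcal S$, and suppose that the graph $\{ij:A_{ij}A_{ji}\ne0\}$ is connected. Then $\det(A+\operatorname{diag}v)$ is irreducible in $\mathcal S[v]$.*

*Proof.* A factorization partitions the variables into two sets $I,J$. The coefficient of $\prod v_l$ is $1$, so a factor with no variables is a unit. For $i\in I$ and $j\in J$, comparing coefficients of $\prod_{l\ne i,j}v_l$ gives $A_{ii}A_{jj}-A_{ij}A_{ji}=A_{ii}A_{jj}$. If both sets are nonempty, this contradicts connectedness. ∎

We record two further facts.

**(F1)** Let $\mathcal C$ be a family of vertex-disjoint cycles. Expanding the determinant shows that the coefficient of $\prod_{e\in\mathcal C}w_e\prod_{i\notin\mathcal C}v_i$ in $P$ is
$$\pm\prod_{\gamma\in\mathcal C}\big(z^{a(\gamma)}+z^{-a(\gamma)}\big).$$
Every exponent of $z$ in $P$ has the form $\sum_{\gamma\in\mathcal C}\pm a(\gamma)$ for some such family.

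**(F2)** If $P_p$ vanishes on $\{z^a=c\}$, with $a$ primitive and $c\neq0$, then $p\in\mathcal B$. Indeed, $M_p(z)^T=M_p(z^{-1})$, so the support of $P_p$ is symmetric about $0$. The support of a unit times $z^a-c$ is not.

**Lemma 2.3.** *For generic $p$, the polynomial $P_p$ is a nonzero constant if $\operatorname{rk}G=0$, reducible if $\operatorname{rk}G=1$, and irreducible if $\operatorname{rk}G\ge2$.*

*Proof.* The first two cases follow from (F1) and (F2). For the third, put $u_e(z)=\mathbf e_i+z^{a_e}\mathbf e_j$ for $e:i\to j$. After an invertible linear change of parameters,
$$M_p(z)=\operatorname{diag}y+\sum_{e\in E}w_e\,u_e(z^{-1})u_e(z)^T. \tag{2.1}$$
Each parameter now multiplies a matrix of rank at most one, so $P$ is multi-affine in $(y,w)$. It is irreducible by Lemma 2.2. By (F1), $\mathcal L$ contains $1$ and two algebraically independent elements. Apply Proposition 2.1. ∎

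*Proof of Theorem A.* Fix $w$. Then $\mathcal L$ is spanned by $1$ and the principal minors of $A(z)$. If neither (a) nor (b) holds, Lemma 2.2 and Proposition 2.1 show that $P_{(v,w)}$ is irreducible for generic $v$.

Under (a), $P_{(v,w)}$ is constant or (F2) applies, so it is never irreducible. Under (b), it is generically a constant times a product of at least two factors $g-c$. These are nonunits unless some $g-c$ is a monomial, in which case (a) holds.

The line $V-\mathbb C\mathbf 1$ through a point of a Zariski-open set leaves that set at only finitely many points. This proves the dichotomy. The statement about generic $w$ follows from Lemma 2.3.

Finally, let $G$ be simple of rank at least $2$. Splitting cycles along chords shows that there are two induced cycles with independent shifts. The principal minor on an induced cycle $\gamma$ is $c_0+c_1(z^{a(\gamma)}+z^{-a(\gamma)})$ with $c_1\neq0$. So two minors are algebraically independent, which excludes (a) and (b). ∎

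**Remark.** Proposition 2.1 also recovers the results of [FL] and [Li]. Apply it over $R[\lambda]$ to $A(z)-\lambda I$. Case (1) is impossible, and in case (2) we may take $g=A_{11}(z)-\lambda$. So generic reducibility of $D(z,\lambda)$ forces all principal minors of $A-A_{11}I$ to be constant. The minors of sizes one and two, and those on induced cycles, then give Li's conditions: equal diagonal entries, off-diagonal entries that are monomials or zero, and zero shift on every cycle other than a loop.

## 3. Obstructions force exceptional energies

We begin with three tools, which are also used later.

**Incidence varieties.** For $\emptyset\ne U\subset W$, let
$$I_U=\{(z,[\psi],p):\operatorname{supp}\psi=U,\ M_p(z)\psi=0\}.$$
For fixed $(z,\psi)$, the equations indexed by $U\cup\partial U$ are independent linear conditions on $p$. Those in $U$ determine $v_U$, and those in $\partial U$ involve disjoint sets of weights. The remaining equations are trivial. Hence $I_U$ is open in a vector bundle over a torus. If nonempty, it is irreducible, and
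$$\dim I_U=\dim\mathcal P+d-1-|\partial U|. \tag{3.1}$$

**Sets of rank zero.** Let $U$ be connected of rank $0$, with zero shifts. The hypersurface $\Delta_U=\{\det M_U=0\}\subset\mathcal P$ is irreducible by Lemma 2.2. At its generic point, $\operatorname{adj}M_U=\eta\eta^T$ for a vector $\eta$ with no zero entry. Indeed, this condition is open, and Perron–Frobenius gives a point with positive weights where it holds.

If $U$ is a branch at $k$, then on $\Delta_U$
$$P_p=-f(z)f(z^{-1})\,P^{G-U-k},\qquad f(z)=\sum_{e:k\to j\in U}w_ez^{a_e}\eta_j. \tag{3.2}$$

**Effective edges.** Suppose that $\partial K=\{k,l\}$ and that all shifts in $E(K)$ vanish. Where $\det M_K\ne0$, the Schur complement of $M_K$ is a Floquet matrix on $W\setminus K$. The potentials $v_k,v_l$ are translated by functions of the parameters of $K$ and $E(K)$. The zero-shift edge $kl$ acquires the weight
$$\omega=w_{kl}-M_{k,K}M_K^{-1}M_{K,l}, \tag{3.3}$$
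where $w_{kl}=0$ if there was no such edge. Nothing else changes. A single path $\gamma$ from $k$ to $l$, with interior $\gamma^\circ$, gives $\omega=\pm\prod_{e\in\gamma}w_e/\det M_{\gamma^\circ}$.

**Proposition 3.1.** *If $\operatorname{rk}G\ge2$ and $G$ has an obstruction, then generic $(V,w)$ has an exceptional energy.*

*Proof.* By Lemma 2.3, $\overline{\mathcal B}\ne\mathcal P$. We first show that it suffices to find an irreducible hypersurface $\Delta\subset\overline{\mathcal B}$ whose equation involves $v$.

The connected group of scalings $v_i\mapsto\theta_i^2v_i$, $w_e\mapsto\theta_i\theta_jw_e$ preserves $\mathcal B$, and hence preserves $\Delta$. If $\Delta$ were invariant under translation by $\mathbb C\mathbf 1$, it would be invariant under translation by every $\mathbb C(\theta_i^2)_i$. Its equation would then not involve $v$. So $\Delta+\mathbb C\mathbf 1$ is dense, and the constructible set $\mathcal B+\mathbb C\mathbf 1$ contains a dense open set, as required.

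Such a $\Delta$ exists, in particular, if the fibre of $\mathcal B$ over generic $w$ has dimension $n-1$.

*(O1), (O4).* Take $\Delta=\Delta_U$ and use (3.2). Under (O1), $f$ generically has at least two terms, so $P_p$ is reducible. Under (O4), $f$ is a unit. The generic $P^{G-U-k}$ is not irreducible, by Lemma 2.3 applied to each component.

*(O2).* We may assume that $M_{U_1}$ and $M_{U_2}$ depend only on $x=z^a$, with $a$ primitive. Generically $\det M_{U_1}$ has a root $c\in\mathbb C^*$. Impose the one condition $\det M_{U_2}(c)=0$ on $v_{U_2}$. Whenever $z^a=c$, a two-dimensional space of vectors supported on $U_1\cup U_2$ then satisfies all equations of $M_p(z)\psi=0$ except the one at $k$. So $P_p(z)=0$, and (F2) applies.

*(O3).* We may assume that all shifts in $E(U)$ are multiples of a primitive $a$. Put $x=z^a$, and consider the $|U|$-dimensional torus of pairs $(x,[\psi])$ with $\operatorname{supp}\psi=U$. Let $\Phi$ send such a pair to the unique $v_U$ with $M_U(x)\psi=0$.

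For generic weights in $U$, the map $\Phi$ is dominant. Indeed, $\det M_U$ generically has a root, and the kernel vectors there have full support, by (3.1) applied to the graph $U$ with $d=1$. So $\Phi$ is a local isomorphism on a dense open set.

The equation $(M_p(z)\psi)_k=0$ is a sum of at least two distinct monomials with generic coefficients, which are independent of $\Phi$. It therefore defines a hypersurface meeting that open set. The image of this hypersurface has dimension $|U|-1$, and (F2) applies to all these potentials.

*(O5).* Let $G_k,G_l$ be the two components of positive rank, meeting the block in $k$ and $l$. Let $K$ be the set of all vertices outside them. We may assume that shifts vanish on the block and on $E(K)$. Where $\omega=0$ and $\det M_K\ne0$, we have
$$P_p=\det M_K\cdot P^{G_k}P^{G_l}.$$
The parameters of the last two factors are unconstrained, so generically both are nonunits.

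The block contains two internally disjoint paths from $k$ to $l$, one of which has an interior vertex $i$. Temporarily set all other weights occurring in $\omega$ to zero. Then $\omega$ is a sum of two path terms. By adjusting the weight of an edge at $k$, we find a point with $\omega=0$, $\partial\omega/\partial v_i\ne0$ and $\det M_K\neq0$. The implicit function theorem solves $\omega=0$ for $v_i$ at all nearby values of the other parameters. This gives $\Delta$. ∎

## 4. Graphs without gadgets

A **gadget** is a nonempty connected set $U\subset W$ with $\operatorname{rk}E(U)=0$ and $|\partial U|\le2$. **In this section $\operatorname{rk}G\ge2$, and $G$ has no gadget and no obstruction.**

Let $\mathbb G$ be the torus of pairs $(z,[\psi])$ with $\psi$ of full support. For $e:i\to j$, let $t_e=z^{a_e}\psi_j/\psi_i$, a character of $\mathbb G$. For $H\subset E$, let $r(H)$ be the rank of the group generated by the $t_e$ with $e\in H$. Choosing a spanning forest shows that
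$$r(H)=\#\text{vertices}(H)-\#\text{components}(H)+\operatorname{rk}H. \tag{4.1}$$

**Lemma 4.1.** *Let $\emptyset\ne K\subsetneq W$. Then $r(E(K))\ge|K|+1$. If equality holds, each component of $E(K)$ has exactly one vertex outside $K$, and exactly one edge at that vertex.*

*Proof.* Each component $H$ of $E(K)$ has $n_H\ge1$ vertices outside $K$. By (4.1),
$$r(E(K))-|K|=\sum_H(n_H-1)+\operatorname{rk}E(K).$$
Suppose that this is at most $1$. Every component $U$ of $K$ then has $|\partial U|\le2$. It is not a gadget, so $\operatorname{rk}E(U)\ge1$. Therefore $\operatorname{rk}E(K)=1$, all $n_H$ equal $1$, and each $U$ is a branch.

The absence of (O1) gives $\operatorname{rk}U=1$. The absence of (O3) shows that $U$ is attached by one edge. The absence of (O2) shows that different $U$ are attached at different vertices. ∎

### Kernel vectors with a zero entry

**Proposition 4.2.** *For $p$ outside a subset of codimension at least $2$ in $\mathcal P$:*

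1. *the set of $z$ for which $M_p(z)$ has a nonzero kernel vector with a zero entry has dimension at most $d-2$;*
2. *$P_p$ is nonzero and squarefree.*

*Proof of (1).* Suppose that (1) fails on a dense subset of an irreducible hypersurface $\Delta=\{\delta=0\}$, for kernel vectors with a fixed support $U\ne W$. We take $\delta$ irreducible. Then $I_U$ has a subset of dimension at least $\dim\mathcal P+d-2$ lying over $\Delta$. By (3.1), $\partial U$ is a single vertex $k$, and all of $I_U$ lies over $\Delta$. Since weights are nonzero, at least two edges join $k$ to $U$.

We work in the function field of $I_U$. There $\mathbb C(z,p)$ has transcendence degree $d-1$ over $\mathbb C(p)$.

The nonzero covector $\nu=d\delta(p)$ annihilates the linear space $\{\dot p:M_{\dot p}(z)\psi=0\}$. So $\nu(\dot p)=\phi^TM_{\dot p}(z)\psi$ for some $\phi\neq0$ supported on $U\cup\{k\}$. Explicitly,
$$\begin{aligned}\nu_i&=\phi_i\psi_i,\\ \nu_e&=\nu_it_e+\nu_jt_e^{-1}&&(e:i\to j\text{ inside }U),\\ \nu_e&=\phi_kz^{a_e}\psi_j&&(e:k\to j\in U),\end{aligned} \tag{4.2}$$
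and all other components vanish.

Put $K=U\cap\operatorname{supp}\phi$. Put $\epsilon=1$ if $\phi_k\ne0$, and $\epsilon=0$ otherwise. Let $H$ consist of the edges inside $U$ that meet $K$, together with all edges from $k$ to $U$ if $\epsilon=1$.

A partial derivative of $\delta$ that vanishes on $\Delta$ is zero. So $\delta$ involves only $v_K$ and $w_H$. The field $\mathbb K=\mathbb C(v_K,w_H)$ therefore contains the components of $\nu$ and has transcendence degree $|K|+|H|-1$.

By (4.2), the following monomials are algebraic over $\mathbb K$:

- the $t_e$ with $e\in H$ inside $U$;
- if $\epsilon=1$, the ratios of the monomials $z^{a_e}\psi_j$ for edges $e:k\to j\in U$.

Together they have transcendence degree $r(H)-\epsilon$. Over $\mathbb C(z,[\psi])$, the weights $w_H$ have transcendence degree $|H|-\epsilon$. Comparing with $\mathbb K$ gives
$$r(H)\le|K|+2\epsilon-1. \tag{4.3}$$
Also $z^{a(\gamma)}$ is algebraic over $\mathbb C(p)$ for every cycle $\gamma$ of $H$. Hence $\operatorname{rk}H\le1$.

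Suppose $\epsilon=0$. Let $U_1,\dots,U_c$ be the branches at $k$ contained in $K$. Add the vertices of $K$ to the graph $H$. Every component other than the $U_j$ then has a vertex outside $K$, so (4.1) gives $r(H)\ge|K|-c+\operatorname{rk}H$. By (4.3), $\operatorname{rk}H\le c-1$, and in particular $c\ge1$. No $U_j$ has rank $0$, since it would be a gadget or (O1). So $c\ge2$, and $\operatorname{rk}H\le1$ gives (O2), a contradiction.

Suppose $\epsilon=1$. Then $H$ contains $E(K)$ and two edges $e,e'$ from $k$ to $U$. Since $r(\{e,e'\})=2$, inequality (4.3) forces $K\ne\emptyset$. Lemma 4.1 now gives $r(H)=r(E(K))=|K|+1$. So $e$ and $e'$ do not raise $r(E(K))$, and each has both ends in the component of $E(K)$ containing $k$. By Lemma 4.1, $k$ is the only vertex of that component outside $K$. Thus $e,e'\in E(K)$, which contradicts the last assertion of that lemma.

*Proof of (2).* Otherwise there is an irreducible $Z\subset T\times\Delta$, dominating a hypersurface $\Delta=\{\delta=0\}$ with fibres of dimension at least $d-1$, on which $P=d_zP=0$.

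Apply (1) to $z$ and $z^{-1}$. At a generic point of $Z$, all nonzero left and right kernel vectors have full support. So the corank is one, and $\operatorname{adj}M_p(z)=\psi\phi^T$ has no zero entry.

By generic smoothness of $Z\to\Delta$, the covector $d_pP(\dot p)=\phi^TM_{\dot p}(z)\psi$ annihilates the tangent space of $\Delta$. It is thus a nonzero multiple of $d\delta$. Formula (4.2), with $U=W$, makes every $t_e$ algebraic over $\mathbb C(p)$. As above, this gives $\operatorname{rk}G\le1$, a contradiction. ∎

### Kernel vectors of full support

Let $Y_p\subset\mathbb G$ be the fibre of $I_W$ over $p$. It is defined by the $n$ equations
$$v_i+\sum_{e:i\to\cdot}w_et_e=0,$$
so each of its components has dimension at least $d-1$.

If $p$ satisfies Proposition 4.2, the image of $Y_p$ is dense in $\{P_p=0\}$. If in addition $Y_p$ is irreducible (in particular nonempty), then $P_p$ is irreducible. So $\operatorname{codim}\mathcal B\ge2$ follows from

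$$Y_p\text{ is irreducible outside a subset of codimension at least }2. \tag{$*$}$$

We test $(*)$ by counting points over finite fields. Put
$$N_p=\#Y_p(\mathbb F_q),\qquad \mu=\frac{(q-1)^{d+n-1}}{q^n},\qquad \sigma^2(q)=\mathop{\mathbb E}_{p\in\mathcal P(\mathbb F_q)}\Big(\frac{N_p}{\mu}-1\Big)^2.$$
We use the Lang–Weil estimate [LW]: a geometrically irreducible $m$-dimensional variety over $\mathbb F_q$ has $q^m+O(q^{m-1/2})$ points, uniformly in families. The next lemma is the argument of [PS, §6].

**Lemma 4.3.** *Suppose that $(*)$ fails. Then in every large characteristic there are a finite field $\mathbb F_{q_0}$, a locally closed hypersurface $\Delta$ over it, and $c>0$ such that $\Delta(\mathbb F_q)$ contributes at least $c/q$ to $\sigma^2(q)$, for all large powers $q$ of $q_0$.*

*Proof.* The locus where $Y_p$ is not geometrically irreducible is constructible over $\mathbb Z$ [EGA, 9.7.7]. In large characteristic it therefore contains a locally closed hypersurface $\Delta$.

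After shrinking $\Delta$ and enlarging the field, there is a finite cover $\Delta'\to\Delta$, with $\Delta'$ geometrically irreducible, over which the geometric components of the fibres are individually defined. The image of $\Delta'(\mathbb F_q)$ has at least $c'q^{\dim\mathcal P-1}$ points, for some $c'>0$. At each of them, $N_p=0$ or $N_p\ge(2-o(1))q^{d-1}$. Since $\mu\sim q^{d-1}$, the claim follows. ∎

For disjoint $H_0,H_1\subset E$, consider the characters $t_e(g)/t_e(g')$ for $e\in H_0$ and $t_e(g)t_e(g')$ for $e\in H_1$, on $\mathbb G^2$. Let $\pi(H_0,H_1)$ be the largest probability that they take prescribed values at a uniformly random point of $\mathbb G^2(\mathbb F_q)$. These characters have rank $r(H_0)+r(H_1)$, so
$$\pi(H_0,H_1)=O\big(q^{-r(H_0)-r(H_1)}\big)=O\big(q^{-r(H_0\cup H_1)}\big). \tag{4.4}$$

**Lemma 4.4.** *We have*
$$\sigma^2(q)\le O(q^{-2})+(1+o(1))\,q^n\sum_{E=H_0\sqcup H_1}\pi(H_0,H_1).$$

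*Proof.* Fix a nontrivial additive character $\chi$ of $\mathbb F_q$, and orient each edge as $e:i\to j$. For $\xi\in\mathbb F_q^W$ with support $K$, and for $H\subset E(K)$, put
$$S_H(\xi,w)=\mathop{\mathbb E}_{g\in\mathbb G(\mathbb F_q)}\chi\Big(\sum_{e\in H}w_e\big(\xi_it_e+\xi_jt_e^{-1}\big)\Big).$$
Fourier inversion gives $N_{(v,w)}/\mu=\sum_\xi S_{E(K)}(\xi,w)\chi(\xi\cdot v)$. By Parseval,
$$\sigma^2(q)=\sum_{\xi\neq0}\mathbb E_w\,|S_{E(K)}(\xi,w)|^2.$$

First average $|S_H|^2$ over all $w\in\mathbb F_q^E$, allowing zero weights. Write $t'_e=t_e(g')$. The result is the probability over $(g,g')$ that
$$(t_e-t_e')\Big(\xi_i-\frac{\xi_j}{t_et'_e}\Big)=0\qquad\text{for all }e\in H.$$
Since $(\xi_i,\xi_j)\ne(0,0)$, each edge prescribes either $t_e/t_e'$ or $t_et'_e$. Restricting to nonzero weights multiplies the bound by at most $(q/(q-1))^{|E|}$. Hence
$$\mathbb E_w|S_H|^2\le(1+o(1))\sum_{H=H_0\sqcup H_1}\pi(H_0,H_1)=O(q^{-r(H)}).$$

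The $\xi$ of full support give the sum in the statement. A proper support $K$ contributes $O(q^{|K|-r(E(K))})$. This is $O(q^{-2})$ unless equality holds in Lemma 4.1.

In the case of equality, some $k\notin K$ lies on exactly one edge $e$ of $E(K)$. Since $w_e\ne0$, averaging over $\psi_k$ gives $S_{E(K)}=-S_{E(K)\setminus\{e\}}/(q-1)$. As $r(E(K)\setminus\{e\})=|K|$, the contribution is again $O(q^{-2})$. ∎

If $\operatorname{rk}G\ge3$, then $r(E)\ge n+2$. Lemma 4.4 and (4.4) give $\sigma^2(q)=O(q^{-2})$, so $(*)$ holds by Lemma 4.3. We have proved:

**Proposition 4.5.** *If $\operatorname{rk}G\ge3$ and $G$ has no gadget and no obstruction, then $\operatorname{codim}\mathcal B\ge2$.*

## 5. Proof of Theorem B

Proposition 3.1 gives the second assertion. For the first, we prove by induction on $n$ that $\operatorname{codim}\mathcal B\ge2$ when $G$ has no obstruction. Then $\mathcal B+\mathbb C\mathbf 1$ is not dense, which is the claim.

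By Proposition 4.5 we may assume that there is a gadget $U$. Choose one with $|\partial U|=1$ if possible, and make the shifts in $E(U)$ zero. Let $G'=G-U$. If $\partial U=\{k,l\}$, add to $G'$ a zero-shift edge $e=kl$ unless it is already present. Then $G'$ is connected, and its cycle shifts generate the same group as those of $G$.

**Step 1: $G'$ has no obstruction.** A branch $U'$ of $G'$ becomes a branch of $G$ at the same vertex, after possibly adjoining $U$. This preserves $\operatorname{rk}U'$ and $\operatorname{rk}E(U')$, and it does not decrease the number of attaching edges. The only possible additional branch is $U$ itself, which has rank $0$. So (O1)–(O4) would persist in $G$.

A block as in (O5) also persists. If it contains $e$, restore $E(U)$ in it, and remove $e$ if $e$ was added. The result is still a block, because a cut vertex in it would cut off a gadget with one neighbour. The ranks in (O5) are unchanged, apart from new components of rank $0$.

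**Step 2: the hypersurface $\Delta_U$ is not contained in $\overline{\mathcal B}$.** If $|\partial U|=1$, this follows from (3.2), Lemma 2.3 and the absence of (O4).

Let $\partial U=\{k,l\}$. At a generic point of $\Delta_U$, the numbers $f_k=M_{k,U}\eta$ and $f_l=M_{l,U}\eta$ are nonzero. By a constant congruence, write $M_U$ as the direct sum of a $1\times1$ zero block and an invertible block. Eliminate the invertible block. Up to a nonzero constant,
$$P_p=\det\begin{pmatrix}0&f^T\\ f&M'\end{pmatrix},\qquad f=f_k\mathbf e_k+f_l\mathbf e_l,$$
where $M'$ is a Floquet matrix on $G'$.

This is a nonzero constant times the determinant of the bilinear form $M'$ restricted to $f^\perp$. Use the basis consisting of $f_l\mathbf e_k-f_k\mathbf e_l$ and the other $\mathbf e_i$. The restriction is then a Floquet matrix of the contraction $G'/e$, with coinciding edges merged. Its parameters are generic, since those outside $U$ and $E(U)$ are unconstrained. The graph $G'/e$ is connected and has the same rank as $G$, so Lemma 2.3 applies.

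**Step 3: the complement of $\Delta_U$.** Here $P_p=\det M_U\cdot P^{G'}_{p'}$ by the Schur complement formula. The coordinates of $p'$ are unchanged or translated coordinates of $p$, except for the weight $\omega$ of $e$ when $|\partial U|=2$. That weight is a nonconstant function of the remaining coordinates, by (3.3). So all nonempty fibres of $p\mapsto p'$ have the same dimension. By induction, $\mathcal B$ has codimension at least $2$ away from $\{\omega=0\}$.

It remains to treat $\{\omega=0\}$ when $|\partial U|=2$. Each of its components dominates the parameter space of $G'-e$. If $G'-e$ is connected, it has rank at least $2$, and Lemma 2.3 applies.

Otherwise $e$ is a bridge of $G'$. Let $Q$ be $E(U)$, together with $e$ if $e\in G$. Then $Q$ is a union of blocks of $G$ of rank $0$. Since $G$ has no gadget with one neighbour, both sides of $e$ have positive rank, and deleting the edges of any block of $Q$ separates $k$ from $l$. The absence of (O5) forces each of these blocks to be a single edge. So $Q$ is a path, and $\omega=\pm\prod_{e'\in Q}w_{e'}/\det M_U$ never vanishes. ∎

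## 6. Proof of Theorem C and Corollary D

The hypotheses of Theorem C pass from $G$ to the graph $G'$ of Section 5. No loop is created, and for a vertex set $X$ of $G'$, the components of positive rank of $G-X$ and $G'-X$ correspond and have equal ranks. Moreover, $G'-e$ contains $G'-k$ and so has rank $2$.

The induction of Section 5 therefore applies. It remains to prove $(*)$ when $G$ has no gadget. In that case there is no branch of rank $0$, so every $G-k$ is connected.

We will show that $\sigma^2(q)\le(2+o(1))/q$, and that the smooth Fermi curves already account for all of this variance.

### The upper bound

We claim that $r(H_0)+r(H_1)>r(E)=n+1$ for every partition $E=H_0\sqcup H_1$ into nonempty sets.

Form a connected bipartite multigraph whose nodes are the components of $H_0$ and of $H_1$, with one edge for each vertex common to $H_0$ and $H_1$. Let $b$ be its first Betti number. By (4.1), the equality $r(H_0)+r(H_1)=n+1$ would mean
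$$b+\operatorname{rk}H_0+\operatorname{rk}H_1=2.$$
If $b=0$, any common vertex is a cut vertex of the loopless graph $G$, which is impossible. If $b\in\{1,2\}$, delete a set $X$ of $b$ common vertices so that the bipartite graph becomes a tree. Every cycle of $G-X$ then lies in $H_0$ or in $H_1$. So $\operatorname{rk}(G-X)\le2-b$, again a contradiction. This proves the claim.

Since $\Gamma$ is connected, the $t_e$ generate the character group of $\mathbb G$. Thus $\pi(E,\emptyset)$ and $\pi(\emptyset,E)$ are at most $(q-1)^{-n-1}$. Lemma 4.4 and (4.4) give
$$\sigma^2(q)\le(2+o(1))/q. \tag{6.1}$$

### The generic Fermi curve

Let $\Pi$ be the Newton polygon of the generic $P_p$. By (F1), it is the convex hull of the total shifts of families of disjoint oriented cycles.

*The polygon $\Pi$ has a nonzero interior lattice point.* Otherwise two consecutive boundary lattice points span an empty triangle with $0$, and hence form a lattice basis. Some integral linear form $\ell$ then has maximum $1$ on $\Pi$.

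This maximum is the value of an assignment problem on $W\times W$, with weight $\ell(a_e)$ for $e:i\to j$ and weight $0$ on the diagonal. By integral duality for that problem (Egerváry's theorem), there are integers $\alpha_i,\beta_i$ with
$$\ell(a_e)\le\alpha_i+\beta_j,\qquad \alpha_i+\beta_i\ge0,\qquad \sum_i(\alpha_i+\beta_i)=1.$$
So $\beta_i=-\alpha_i$ for all vertices except one, say $k$. Then $\ell$ vanishes on every cycle shift of $G-k$. This contradicts $\operatorname{rk}(G-k)=2$.

*The polynomial on each side of $\Pi$ is generically squarefree.* It is multi-affine in the coordinates (2.1). A repeated factor would therefore be independent of $p$, and would divide all its coefficients as a polynomial in $p$.

Take a family of cycles maximizing the outer normal $\ell$ of the side, and discard the cycles with $\ell(a(\gamma))=0$. The corresponding coefficient in (F1) restricts to a single monomial on that side. So there is no repeated factor.

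*The generic curve $\{P_p=0\}\subset T$ is smooth.* For fixed $z$, the polynomial $F=P(z,\cdot)$ is irreducible by Lemma 2.2, and it is multi-affine in the coordinates (2.1). We check that its singular locus has codimension at least $3$ in the parameter space.

A component of codimension $2$ would project dominantly onto all but two of the coordinates, say all but $x$ and $y$. The polynomial $F_xF_y-FF_{xy}$ is independent of $x$ and $y$, so it would vanish identically. If $F_{xy}\neq0$, then $F$ divides $F_x$ or $F_y$, which is impossible. If $F_{xy}=0$, then $F_x$, $F_y$ and hence $F$ vanish identically, which is also impossible.

Since $\dim T=2$, the singular locus of $\{P=0\}\subset T\times\mathcal P$ does not dominate $\mathcal P$. Generic smoothness now gives the assertion.

We have shown that the generic $P_p$ is nondegenerate with respect to $\Pi$. By Khovanskii [Kh], the forms
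$$z^a\,\frac{dz_1/z_1}{z_2\,\partial_{z_2}P_p},\qquad a\in\mathbb Z^2\cap\operatorname{int}\Pi,$$
are a basis of the holomorphic forms on the smooth projective model $C_p$. The involution $z\mapsto z^{-1}$ exchanges the forms indexed by $a$ and $-a$. So both of its eigenspaces in $H^1(C_p)$ are nonzero.

Smoothness also forces $M_p(z)$ to have corank one along the curve. By Proposition 4.2, $Y_p$ is then a dense open subset of $C_p$. All these statements persist over a dense open set $\mathcal P^\circ\subset\mathcal P$ in every large characteristic.

### The lower bound

Suppose that $(*)$ fails. Take $q_0,\Delta,c$ from Lemma 4.3, and shrink $\mathcal P^\circ$ so that it misses $\Delta$. For $p\in\mathcal P^\circ(\mathbb F_q)$, we have $N_p-\mu=-\tau_p+O(1)$, where $\tau_p=O(\sqrt q)$ is the trace of Frobenius on $H^1(C_p)$.

The étale local system $\mathcal F$ formed by these cohomology groups is pure of weight one and geometrically self-dual. Let $h$ be the dimension of its algebra of geometric endomorphisms. The involution shows that $h\ge2$.

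Apply the Grothendieck trace formula to $\mathcal F\otimes\mathcal F$. Its top compactly supported cohomology is the Tate-twisted space of geometric coinvariants. This has dimension $h$ and is pure of weight $2\dim\mathcal P+2$. By Deligne [De, 3.3.1], the cohomology in degree $i$ has weights at most $i+2$. Hence, for $q=q_0^j$,
$$\sum_{p\in\mathcal P^\circ(\mathbb F_q)}\tau_p^2=q^{\dim\mathcal P+1}\big(\zeta_1^j+\dots+\zeta_h^j+O(q^{-1/2})\big),\qquad|\zeta_i|=1.$$

Choose $j\to\infty$ along a sequence for which all $\zeta_i^j\to1$. Then $\mathcal P^\circ$ contributes $(h+o(1))/q$ to $\sigma^2(q)$, and $\Delta$ contributes at least a further $c/q$. This contradicts (6.1), and Theorem C follows. ∎

### Proof of Corollary D

Put $G_s=\Gamma/s\mathbb Z^d$. It has no loops for large $s$. Choose a finite connected subgraph $Q\subset\Gamma$ containing a fundamental domain and its translates by the $d$ basis vectors.

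Let $X$ be a set of at most two vertices of $G_s$. The sites $a\in(\mathbb Z/s)^d$ for which $Q+a$ meets $X$ are covered by one box, or by two well-separated boxes, of size independent of $s$. For large $s$, the complement of the boxes is connected and contains a closed line in each coordinate direction, because $d\ge2$.

The corresponding translates of $Q$ lie in a single component of $G_s-X$, which has rank $d$. Every other component $U$ has bounded size. For large $s$ it therefore satisfies $\operatorname{rk}E(U)=0$.

So at each vertex exactly one branch $U$ has $\operatorname{rk}E(U)>0$, and that branch has rank $d$. This excludes (O1)–(O4). It also excludes (O5), which in a loopless graph would give two such branches at $k$. Now apply Theorem B if $d\ge3$, and Theorem C if $d=2$. ∎

## References

[Ba] D. Bättig, A toroidal compactification of the Fermi surface for the discrete Schrödinger operator, *Comment. Math. Helv.* 67 (1992).

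[Bo] A. Bodin, Reducibility of rational functions in several variables, *Israel J. Math.* 164 (2008); arXiv:math/0510434.

[De] P. Deligne, La conjecture de Weil II, *Publ. Math. IHÉS* 52 (1980).

[EGA] A. Grothendieck, Éléments de géométrie algébrique IV₃, *Publ. Math. IHÉS* 28 (1966).

[FL] M. Faust, W. Liu, Generic irreducibility of Bloch varieties for periodic graph operators, arXiv:2605.01212.

[FLG] M. Faust, J. Lopez Garcia, Irreducibility of the dispersion polynomial for periodic graphs, *SIAM J. Appl. Algebra Geom.* 9 (2025).

[FLM] J. Fillman, W. Liu, R. Matos, Algebraic properties of the Fermi variety for periodic graph operators, *J. Funct. Anal.* 286 (2024).

[FLS] L. Fisher, W. Li, S. Shipman, Reducible Fermi surface for multi-layer quantum graphs including stacked graphene, *Comm. Math. Phys.* 385 (2021).

[GKT] D. Gieseker, H. Knörrer, E. Trubowitz, *The Geometry of Algebraic Fermi Curves*, Academic Press, 1993.

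[Kh] A. Khovanskii, Newton polyhedra and the genus of complete intersections, *Funct. Anal. Appl.* 12 (1978).

[KV] P. Kuchment, B. Vainberg, On the structure of eigenfunctions corresponding to embedded eigenvalues of locally perturbed periodic graph operators, *Comm. Math. Phys.* 268 (2006).

[Li] D. Li, Periodic graph operators with reducible dispersion polynomials for all potentials, arXiv:2609.37364.

[Liu] W. Liu, Irreducibility of the Fermi variety for discrete periodic Schrödinger operators and embedded eigenvalues, *Geom. Funct. Anal.* 32 (2022).

[LS] W. Li, S. Shipman, Irreducibility of the Fermi surface for planar periodic graph operators, *Lett. Math. Phys.* 110 (2020).

[LW] S. Lang, A. Weil, Number of points of varieties in finite fields, *Amer. J. Math.* 76 (1954).

[PS] B. Poonen, K. Slavov, The exceptional locus in the Bertini irreducibility theorem for a morphism, *Int. Math. Res. Not.*, doi:10.1093/imrn/rnaa182; arXiv:2001.08672.

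[Sc] A. Schinzel, *Polynomials with Special Regard to Reducibility*, Cambridge University Press, 2000.

[Sh] S. Shipman, Eigenfunctions of unbounded support for embedded eigenvalues of locally perturbed periodic graph operators, *Comm. Math. Phys.* 332 (2014).
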